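# Radiative damping of wobbling kinks in a coupled two-component $\phi^4$ theory: exact rates, asymptotic stability and a 1:3 resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time dynamics of a wobbling kink is studied in the theory of two $\phi^4$ fields coupled by a term $\kappa\phi^2\psi^2$, where the number of shape modes grows without bound with $\kappa$. The second-harmonic radiation rate of every orthogonal shape mode is obtained in closed form and proved never to vanish above threshold. The kink is then proved to be asymptotically stable under small finite-energy perturbations with $\phi$ odd and $\psi$ of definite parity. Apart from an explicit discrete set of couplings, this holds for $\kappa>6$ if $\psi$ is even and for $\kappa>3$ if $\psi$ is odd. Amplitude equations for all the modes are derived with a rigorous error bound on the damping time scale. They establish the decay law previously proposed for the lowest orthogonal mode when $6<\kappa<10$. For $\kappa>10$, outside a discrete set, they show that this law fails at leading order because of an exact 1:3 resonance.

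## 1. Introduction

A kink with an excited shape mode, or wobbler, vibrates forever in the linear approximation. Nonlinear terms generate harmonics, and those lying in the continuous spectrum carry energy away. For the $\phi^4$ model the resulting $t^{-1/2}$ law was derived perturbatively in [1,2]. In the mathematical literature the mechanism is known as the nonlinear Fermi golden rule [3].

Alonso-Izquierdo, Miguélez-Caballero and Nieto [4], following related work on the MSTB model [5], applied the perturbative approach to two coupled $\phi^4$ fields. They identified the emitted frequencies, evaluated the radiation integrals numerically, and proposed a single-mode decay law for the lowest orthogonal mode when $\kappa>6$. Their argument truncates the field equations without estimating the remainder.

Rigorous results are available for a single field. Kowalczyk, Martel and Muñoz [6] proved asymptotic stability of the $\phi^4$ kink under odd perturbations, and Delort and Masmoudi [7] obtained long-time decay estimates for smooth, localized odd data. General models with one shape mode are treated in [8]. Cuccagna and Maeda [9] allow several modes, assuming golden rule conditions and the absence of low-order resonances, including 1:3. Chen, Li and Yang [10] recently treated moving kinks with one mode, and report independent work by Kowalczyk and Martel on several modes. The theorems of [6–10] do not cover the model of [4], which has two radiation channels with different masses, arbitrarily many modes, and a resonance that persists on a half-line of couplings.

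Here we obtain exact radiation rates, asymptotic stability and amplitude equations for that model. We use the virial estimate of [11], and the idea of Cuccagna and Maeda [12] of combining it with a cutoff and a smoothing estimate. The new ingredients are a sign theorem for the radiation integrals, an energy argument that needs only the second harmonic of each mode, and an estimate of the back-reaction of the emitted waves.

The paper is organized as follows. Section 2 describes the model and its spectrum, and Section 3 evaluates the radiation rates. Section 4 proves asymptotic stability. Section 5 derives the amplitude equations and examines the decay law. Section 6 contains concluding remarks.

## 2. The two-component coupled $\phi^4$ model: kink, shape modes and radiation modes

### 2.1. Field equations and symmetry sectors

The field equations are
$$\phi_{tt}-\phi_{xx}+2\phi(\phi^2-1+\kappa\psi^2)=0,\qquad \psi_{tt}-\psi_{xx}+2\psi(\psi^2-1+\kappa\phi^2)=0 .$$
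We assume $\kappa>3$ and set
$$\phi_K=\tanh x,\quad S=\operatorname{sech}^2x,\quad \lambda(\lambda+1)=2\kappa\ \ (\lambda>2),\quad m_1=2,\quad m_2=\sqrt{2\kappa-2}.$$
The perturbation $u=(\phi-\phi_K,\psi)$ of the kink $(\phi_K,0)$ satisfies
$$u_{tt}+\mathcal Hu=N(u)=Q(u)+N_3(u),\tag{1}$$
where
$$\mathcal H=\operatorname{diag}\big(-\partial_x^2+m_1^2-6S,\ -\partial_x^2+m_2^2-2\kappa S\big),$$
$$Q(u)=-\phi_K\,(6u_1^2+2\kappa u_2^2,\ 4\kappa u_1u_2),\qquad N_3(u)=-2(u_1^3+\kappa u_1u_2^2,\ u_2^3+\kappa u_1^2u_2).$$
We have $N=-\nabla_u\mathcal U$ with
$$\mathcal U(x,u)=2\phi_Ku_1(u_1^2+\kappa u_2^2)+\tfrac12(u_1^4+u_2^4)+\kappa u_1^2u_2^2 .$$
Write $\langle f,g\rangle=\int f\cdot g\,dx$, without conjugation, and $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. If $Q(\cdot,\cdot)$ is the symmetric bilinear form of $Q$, then $\langle Q(f,g),h\rangle$ is symmetric in its three arguments.

We always take $u_1$ odd. The **even sector** has $u_2$ even and the **odd sector** has $u_2$ odd. Both are invariant, and each initial configuration studied in [4] belongs to one of them. All operators are restricted to the chosen sector.

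### 2.2. Shape modes

Both entries of $\mathcal H$ are Pöschl–Teller operators [4,13].

- **Longitudinal modes.** The only odd bound state is $Y_*=\sqrt{3/2}\,(\operatorname{sech}x\tanh x,0)$, with frequency $\omega_*=\sqrt3$. The odd radiation modes, normalized to a delta function in the frequency $\nu=\sqrt{q^2+4}$, are
$$e_\nu=\frac{(\operatorname{Im}\bar\eta_q,\,0)}{\sqrt{\pi q\nu(q^2+1)}},\qquad \bar\eta_q=(3\phi_K^2-1-q^2-3iq\phi_K)e^{iqx}.$$

- **Orthogonal modes.** For each integer $0\le n<\lambda$, with $\mu=\lambda-n$, there is a bound state of parity $(-1)^n$:
$$\eta_n=S^{\mu/2}\,{}_2F_1\Big(-n,n+2\mu+1;\mu+1;\frac{1-\phi_K}2\Big),\qquad \omega_n^2=m_2^2-\mu^2=(2n+1)\lambda-n^2-2 .$$
We put $Y_n=(0,\eta_n)/\sqrt{C_n}$, where $C_n=\|\eta_n\|^2=4^\mu n!\,\Gamma(\mu+1)^2/[\mu\,\Gamma(n+2\mu+1)]$.

In mode sums, $j$ and $l$ run over $*$ and the orthogonal modes of the sector. We write $Q_{jl}=Q(Y_j,Y_l)$, which has only one nonzero component, and $P$ for the projection orthogonal to all the $Y_j$. We fix a weight $w=e^{-\delta|x|}$, with $0<\delta\le1/8$ so small that $|Y_j|\lesssim w^8$. Implicit constants may depend on $\kappa$ and $\delta$.

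We call $\kappa$ **admissible** in the following cases.

- Odd sector: $\kappa>3$ and $\lambda$ is not an odd integer, so $\kappa\ne6,15,28,\dots$
- Even sector: $\kappa>6$, $\kappa\neq15$, and $\lambda$ is not an even integer, so $\kappa\ne10,21,36,\dots$

For admissible $\kappa$ the frequencies $\omega_j$ are distinct and greater than $1$. Indeed, $\omega_n$ increases with $n$, $\omega_1^2=3\lambda-3>3$, and $\omega_0^2=\lambda-2$ equals $3$ only at $\kappa=15$.

### 2.3. The Green function

Let $\kappa$ be admissible. By parity, channel $\alpha\in\{1,2\}$ is a Dirichlet or Neumann problem on $x>0$. For $\operatorname{Im}s<0$, let $k^2=s^2-m_\alpha^2$ with $\operatorname{Im}k>0$. The kernel of $\mathcal G(s)=(\mathcal H-s^2)^{-1}$ in this channel is
$$\vartheta(\min(x,y),k)\,f(\max(x,y),k)/\mathcal W(k),\tag{2}$$
where $\vartheta$ is the regular solution, $f$ is the Jost solution, and $\mathcal W$ is $f(0,k)$ (Dirichlet) or $-f_x(0,k)$ (Neumann).

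We recall the standard facts for exponentially decaying potentials [14,15]. These functions are analytic in $k$ across the real axis. For $\operatorname{Im}k\geq0$,
$$f=e^{ikx}(1+O(e^{-2x})),\qquad |\vartheta|\lesssim(1+x)e^{x\operatorname{Im}k},$$
with an extra factor $(1+|k|)^{-1}$ in the last bound in the Dirichlet case. At infinity $\mathcal W$ is asymptotic to $1$ or $-ik$, respectively. In $\operatorname{Im}k\ge0$ it vanishes only at bound states and possibly at $k=0$.

Now $f(x,0)$ is the Legendre function $P_2(\phi_K)$ in the first channel and $P_\lambda(\phi_K)$ in the second. For $\lambda>0$, $P_\lambda(0)$ vanishes only at odd integers and $P'_\lambda(0)$ only at even integers. Admissibility therefore gives $\mathcal W(0)\ne0$ in both channels.

It follows that the kernel of $R(s)=P\mathcal G(s)$ satisfies
$$|R(s;x,y)|\lesssim\frac{1+|x|}{1+|s|},\qquad \operatorname{Im}s\le0.\tag{3}$$
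Near a bound state, $P$ removes the pole and (3) follows from the maximum principle. For real $\Omega$, the symbols $\mathcal G(\Omega)$ and $R(\Omega)$ denote limits from $\operatorname{Im}s<0$.

Let $\|\cdot\|_T$ be the norm of $L^2((0,T)\times\mathbb R)$. If $g=Pg$ solves $g_{tt}+\mathcal Hg=PF$, then, uniformly in $T$,
$$\|wg\|_T\lesssim\|(g,g_t)(0)\|_{H^1\times L^2}+\|F\|_{L^1_xL^2_t}.\tag{4}$$
For the source term, take the Laplace transform in time and use (3) with the theorems of Plancherel and Minkowski. For the initial data, (3) and Stone's formula bound the spectral density of $\sqrt{\mathcal H}P$ between two factors $w$, and Kato's smoothing theorem [16] applies.

## 3. Interaction between shape modes and radiation: exact rates

If $\omega_n>1$, the $n$-th orthogonal mode can radiate in the longitudinal channel at frequency $2\omega_n$ and wave number $q=2\sqrt{\omega_n^2-1}$. Its damping rate will turn out to be
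$$\gamma_n=\frac{\pi}{8\omega_n^2}\langle Q_{nn},e_{2\omega_n}\rangle^2 .$$
We need the Fourier transform
$$\Phi_a(q)=\int S^ae^{iqx}dx=\frac{2^{2a-1}|\Gamma(a+iq/2)|^2}{\Gamma(2a)},\qquad \frac{\Phi_{a+1}}{\Phi_a}=\frac{a^2+q^2/4}{a(a+1/2)}.\tag{5}$$

**Theorem 1.** *Let $\kappa>3$, $0\le n<\lambda$ and $\omega_n>1$. Then*
$$\gamma_n=\frac{\kappa^2q\,\omega_n}{4(q^2+1)}\left(\frac{\Phi_\mu(q)\,\Sigma_n}{\mu(\mu+1)C_n}\right)^2,\tag{6}$$
*where*
$$\Sigma_n=\sum_{k=0}^n(2\mu-1+2k)(-n)_k(n+2\mu+1)_k\,t_k,\qquad t_k=\frac{|(\mu+iq/2)_k|^2}{(2\mu+1)_k(\mu+1)_k(\mu+2)_k\,k!}.$$
*Moreover $(-1)^n\Sigma_n>0$, so $\gamma_n>0$. In particular, for $\kappa>6$,*
$$\gamma_0=\frac{(2\lambda-1)^2\sqrt{(\lambda-2)(\lambda-3)}}{8(4\lambda-11)}\left|\frac{\Gamma(\lambda+i\sqrt{\lambda-3})}{\Gamma(\lambda)}\right|^4.\tag{7}$$

### 3.1. Evaluation of the integrals

Integration by parts gives $\int\phi_KS^ae^{iqx}dx=iq\Phi_a/(2a)$. Also
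$$\phi_K\bar\eta_q=\big[\phi_K(2-q^2-3S)-3iq(1-S)\big]e^{iqx}.$$
Combining these with (5), we find for $a>0$
$$\int\phi_KS^a\operatorname{Im}\bar\eta_q\,dx=-\frac{q(q^2+4)}4\,\frac{2a-1}{a(a+1)}\,\Phi_a(q).\tag{8}$$

A quadratic transformation and Clausen's formula [17] give, for $x\ge0$,
$$\eta_n=S^{\mu/2}{}_2F_1\Big(-\frac n2,\frac{n+1}2+\mu;\mu+1;S\Big),\qquad
\eta_n^2=\sum_{k=0}^n\frac{(-n)_k(n+2\mu+1)_k(\mu+\frac12)_k}{(2\mu+1)_k(\mu+1)_k\,k!}S^{\mu+k}.\tag{9}$$
The second identity extends to all $x$ by parity. Apply (8) term by term, using
$$\Phi_{\mu+k}=\Phi_\mu\,\frac{|(\mu+iq/2)_k|^2}{(\mu)_k(\mu+\frac12)_k},\qquad q^2+4=4\omega_n^2 .$$
The result is
$$\int\phi_K\eta_n^2\operatorname{Im}\bar\eta_q\,dx=-\frac{q\,\omega_n^2\,\Phi_\mu\Sigma_n}{\mu(\mu+1)}.$$
Since $Q_{nn}=(-2\kappa\phi_K\eta_n^2/C_n,0)$, this proves (6). For $n=0$ we have $\Sigma_0=2\lambda-1$ and $C_0=\Phi_\lambda(0)$, which gives (7).

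For the longitudinal mode, $Q_{**}=(-9\phi_K(S-S^2),0)$ and $q^2=8$, so that $\Phi_2=2\Phi_1$. Thus (8) also recovers the known fact [1] that $\langle Q_{**},e_{2\omega_*}\rangle\ne0$.

### 3.2. Absence of zeros

Note that $\mu^2+q^2/4=\lambda(\lambda+1)-3$. Directly, $\Sigma_0>0$ and $\Sigma_1=-3(\lambda-1)/(\lambda+1)<0$.

Let $n\ge2$ and keep $\mu$ and $q$ fixed. The sums
$$W_j=\sum_k(-j)_k(j+2\mu+3)_k\,t_k,\qquad j=0,1,2,\dots,$$
are normalized Wilson polynomials with parameters $(\mu,\mu+1,1,2)$. With $\ell=j+\mu+1$, their recurrence [18, §9.1] is
$$-(\mu^2+q^2/4)W_j=A_jW_{j+1}-(A_j+B_j)W_j+B_jW_{j-1},$$
$$A_j=\frac{\ell(\ell+\mu)(\ell+\mu+2)}{2(2\ell+1)},\qquad B_j=\frac{j(j+2)(\ell+1)}{2(2\ell+1)}.$$
Put $r_j=(-1)^j(2\mu+3)_jW_j/j!$, $r_{-1}=0$ and $\Delta_j=r_j-r_{j-1}$. Define the positive numbers
$$\tilde A_j=\frac{\ell(\ell^2-\mu^2)}{2(2\ell+1)},\qquad \tilde B_j=\frac{(\ell+1)((\ell+1)^2-\mu^2)}{2(2\ell+1)}.$$
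Since $A_j+B_j+\tilde A_j+\tilde B_j=\ell(\ell+1)$, the recurrence becomes
$$\tilde A_j\Delta_{j+1}=\tilde B_j\Delta_j+\big[\lambda(\lambda+1)-3-\ell(\ell+1)\big]r_j,\qquad r_0=\Delta_0=1.\tag{10}$$
The bracket is at least $2\lambda-3>0$ for $j\le n-2$, and equals $-3$ for $j=n-1$. In particular $r_j,\Delta_j>0$ for $0\le j\le n-1$.

To relate $\Sigma_n$ to these quantities, let
$$M=n+2\mu+1,\qquad D=2\lambda+1,\qquad c_1=\frac{D-2}{D(D+1)},\qquad c_2=\frac{D+2}{D(D-1)},$$
so that $c_2>c_1>0$. Comparing the coefficients of $k^2$ and the values at $k=n$ and $k=-M$ shows that
$$2\mu-1+2k=c_1(M+k)(M+k+1)+(c_1-c_2)(n-k)(M+k)-c_2(n-k)(n-k-1).$$
Therefore
$$\begin{aligned}\Sigma_n&=c_1M(M+1)W_n+(c_1-c_2)nMW_{n-1}-c_2n(n-1)W_{n-2}\\&=\frac{(-1)^nn!}{(2\mu+3)_{n-2}}\,(c_1\Delta_n+c_2\Delta_{n-1}).\end{aligned}$$
As $c_2>c_1$ and $\Delta_{n-1}>0$, it suffices to prove $\Delta_n+\Delta_{n-1}>0$.

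If $n=2$, then
$$\Delta_1=\frac{4\lambda}{2\lambda-3}+\frac{2(2\lambda-1)}{\lambda-1}>6,\qquad \tilde A_1+\tilde B_1=\frac{5\lambda-3}2>\frac72 .$$
Hence $\tilde A_1(\Delta_2+\Delta_1)=(\tilde A_1+\tilde B_1-3)\Delta_1-3>0$.

If $n\ge3$, then $\lambda>3$, and (10) at $j=n-2$ gives $\tilde A_{n-2}\Delta_{n-1}\ge3r_{n-2}$. Moreover
$$\tilde B_{n-1}-\tilde A_{n-2}>\tfrac14\big[(\lambda+1)^2-(\lambda-1)^2\big]=\lambda>3.$$
Thus $3r_{n-1}\le(\tilde A_{n-2}+3)\Delta_{n-1}<\tilde B_{n-1}\Delta_{n-1}$, and (10) at $j=n-1$ gives $\Delta_n>0$. This proves Theorem 1. ∎

## 4. Evolution of the wobbling kink: asymptotic stability

We separate the shape modes from the radiation by writing
$$u=\xi+v,\qquad v=Pu,\qquad \xi=\sum_j\operatorname{Re}(z_j)Y_j,\qquad \xi_t=\sum_j\operatorname{Re}(i\omega_jz_j)Y_j .$$

**Theorem 2.** *Fix a sector and an admissible $\kappa$. There is $\varepsilon_0>0$ such that every solution in this sector with $\|(u,u_t)(0)\|_{H^1\times L^2}\le\varepsilon\le\varepsilon_0$ is global, remains $O(\varepsilon)$ in $H^1\times L^2$, and satisfies*
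$$\int_0^\infty\big(|z|^4+\|wv\|^2+\|wv_x\|^2+\|wv_t\|^2\big)dt\lesssim\varepsilon^2.\tag{11}$$
*Moreover, $(u,u_t)\to0$ in $H^1(I)\times L^2(I)$ as $t\to\infty$, for every bounded interval $I$.*

Resonances between sums and differences of the frequencies are allowed.

### 4.1. Equations for the modes and the radiation

In each sector the spectrum of $\mathcal H$ is positive, so the conserved energy is equivalent to the squared $H^1\times L^2$ norm near zero. Local well-posedness then gives global existence and
$$|z|+\|v\|_{H^1}+\|v\|_\infty+\|v_t\|\lesssim\varepsilon.$$
The identities below are obtained for smooth solutions and extended by density. Projecting (1) gives
$$\dot z_j=i\omega_jz_j-\frac i{\omega_j}\langle N(u),Y_j\rangle,\qquad v_{tt}+\mathcal Hv=P\big[Q(\xi)+N(v)+B\big],\tag{12}$$
where $|B|\lesssim|\xi|^3+|\xi||v|$.

Fix $T<\infty$ and put $Z=\||z|^2\|_{L^2(0,T)}$ and $V=\|wv\|_T$. Define $B'$ by $P[N(v)+B]=N(v)+B'$. The decay of the $Y_j$ gives
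$$\|w^{-4}B\|_T+\|w^{-4}B'\|_T\lesssim\varepsilon(Z+V).\tag{13}$$
Moving the potential wells to the right-hand side, we also have
$$v_{tt}-v_{xx}+\operatorname{diag}(m_1^2,m_2^2)\,v=N(v)+F_0,\qquad\|w^{-4}F_0\|_T\lesssim Z+V.\tag{14}$$

Let $A\ge2/\delta$ be a large length, to be fixed later, and assume that $A^2\varepsilon$ is small. The constants below do not depend on $A$, $T$ or $\varepsilon$.

### 4.2. Virial estimate

This step follows [11]. Let
$$\zeta=e^{-|x|/A},\qquad h=\int_0^x\zeta^2,\qquad \tilde v=\zeta v,\qquad \mathcal I=\int\big(hv_x+\tfrac12h'v\big)\cdot v_t\,dx .$$
Then $|\mathcal I|\lesssim A\varepsilon^2$, and (14) gives
$$\dot{\mathcal I}=-\|\tilde v_x\|^2+\frac{|v(t,0)|^2}A+\int\big(hv_x+\tfrac12h'v\big)\cdot\big(N(v)+F_0\big)dx .$$

We have $|v(t,0)|^2\lesssim\|\tilde v_x\|^2+\|wv\|^2$. Since $|h|\le|x|$, the term containing $F_0$ is $O\big((\|\tilde v_x\|+\|wv\|)\|w^{-4}F_0\|\big)$. The nonlinear term equals
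$$\int\Big[h'\big(\mathcal U(x,v)+\tfrac12v\cdot N(v)\big)+h\,(\partial_x\mathcal U)(x,v)\Big]dx,$$
which is $O(J)$ with $J=\int\zeta^2|v|^3dx=\int e^{|x|/A}|\tilde v|^3dx$.

Integrate $J$ by parts on each half-line and drop the nonpositive boundary terms:
$$J\le3A\int e^{|x|/A}|\tilde v|^2|\tilde v_x|\,dx\le3A\|v\|_\infty^{1/2}J^{1/2}\|\tilde v_x\| .$$
Hence $J\lesssim A^2\varepsilon\|\tilde v_x\|^2$. Integrating $\dot{\mathcal I}$ in time and absorbing the small terms, we obtain
$$X:=\|\tilde v_x\|_T\lesssim A^{1/2}\varepsilon+Z+V.\tag{15}$$
The inequality $|\tilde v(t,x)|\le|v(t,0)|+|x|^{1/2}\|\tilde v_x\|$ also gives
$$\|\tilde v(\cdot,x)\|_{L^2(0,T)}\lesssim(1+|x|)^{1/2}(X+V).\tag{16}$$

### 4.3. Radiation near the kink

Let $v^0$ be the linear wave emitted by the shape modes:
$$v^0_{tt}+\mathcal Hv^0=PQ(\xi),\qquad v^0(0)=v^0_t(0)=0.$$
By (4), $\|wv^0\|_T\lesssim Z$.

With $\chi=\operatorname{sech}(2x/A)$, the function $g=P(\chi v)-v^0$ solves $g_{tt}+\mathcal Hg=PF$, where
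$$F=(\chi-1)PQ(\xi)+\chi B'+\chi N(v)-2\chi'v_x-\chi''v .$$
Here $0\le1-\chi\lesssim x^2/A^2$. The last three terms are bounded by a constant times $\zeta\big[(\varepsilon+A^{-2})|\tilde v|+A^{-1}|\tilde v_x|\big]$. Thus (13), (16) and $\varepsilon\le A^{-2}$ imply
$$\|F\|_{L^1_xL^2_t}\lesssim A^{-1/2}(X+V+Z).$$
Furthermore $v-v^0=g+P((1-\chi)v)$, and (16) gives $\|wP((1-\chi)v)\|_T\lesssim A^{-2}(X+V)$. From (4) and (15),
$$\|w(v-v^0)\|_T\lesssim\varepsilon+A^{-1/2}(Z+V).$$
For large $A$ we conclude that
$$V\lesssim\varepsilon+Z,\qquad\|w(v-v^0)\|_T\lesssim\varepsilon+A^{-1/2}Z.\tag{17}$$

### 4.4. Energy balance

Let $E^0$ be the linear energy of $v^0$ at time $T$. We bound it from above and from below.

**Upper bound.** By (12) and the symmetry of $Q$,
$$\frac d{dt}\Big[\frac12\sum_j\omega_j^2|z_j|^2+\int\mathcal U(x,\xi)\,dx\Big]=\langle\partial_tQ(\xi),v\rangle+O\big(\varepsilon|z|^4+\varepsilon\|wv\|^2\big),$$
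and the bracket is $O(\varepsilon^2)$. On the other hand,
$$E^0=\int_0^T\langle Q(\xi),v^0_t\rangle\,dt=\langle Q(\xi),v^0\rangle\big|_{t=T}-\int_0^T\langle\partial_tQ(\xi),v^0\rangle\,dt .$$
The boundary term is $O(\varepsilon^2\sqrt{E^0})$. Replacing $v^0$ by $v$ in the last integral and using (17), we find
$$E^0\lesssim\varepsilon^2+\varepsilon Z+A^{-1/2}Z^2.\tag{18}$$

**Lower bound.** Assign the frequencies $\omega_j$ and $-\omega_j$ to $z_j$ and $\bar z_j$. Write $Q(\xi)=\sum_\Omega Q_\Omega(z)$, where $Q_\Omega$ collects the quadratic monomials of total frequency $\Omega$. We claim that
$$\mathcal D(z):=\sum_{\Omega>2}|\langle Q_\Omega(z),e_\Omega\rangle|^2\gtrsim|z|^4.\tag{19}$$
Given $z\ne0$, choose the mode $j$ of highest frequency with $z_j\ne0$. The only nonzero monomial of frequency $2\omega_j$ is $z_j^2$, so $Q_{2\omega_j}(z)=z_j^2Q_{jj}/4$. Section 3 then gives $\mathcal D(z)>0$, and (19) follows by homogeneity and compactness.

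By Duhamel's formula and the spectral theorem, keeping only the longitudinal channel,
$$2E^0\ge\int_2^\infty\Big|\int_0^Te^{-i\nu t}\langle Q(\xi),e_\nu\rangle\,dt\Big|^2d\nu.\tag{20}$$
Let $p(t)$ be a quadratic monomial of frequency $\Omega$. By (12) and (17), $\|\dot p-i\Omega p\|_{L^2(0,T)}\lesssim\varepsilon(Z+\varepsilon)$. Its transform $\hat p(\nu)=\int_0^Te^{-i\nu t}p\,dt$ satisfies
$$i(\nu-\Omega)\hat p(\nu)=\int_0^Te^{-i\nu t}(\dot p-i\Omega p)\,dt-\big[e^{-i\nu t}p\big]_0^T.\tag{21}$$
Hence the $L^2$ norm of $\hat p$ outside the window $|\nu-\Omega|<\sqrt\varepsilon$ is $O(\sqrt\varepsilon(Z+\varepsilon))$.

For small $\varepsilon$, the windows of distinct $\Omega$ are disjoint, and those with $\Omega>2$ lie in $(2,\infty)$. On each of the latter we may replace $Q(\xi)$ by $Q_\Omega(z)$ and $e_\nu$ by $e_\Omega$ in (20), and then extend the $\nu$ integral to the whole line. Each step has an $L^2(d\nu)$ error $O(\sqrt\varepsilon(Z+\varepsilon))$. Plancherel's theorem yields
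$$\int_0^T\mathcal D(z)\,dt\lesssim E^0+\varepsilon(Z+\varepsilon)^2 .$$

**Conclusion.** Together with (18) and (19), this gives $Z^2\lesssim\varepsilon^2+\varepsilon Z+A^{-1/2}Z^2$. Fix $A$ large and then $\varepsilon_0$ small. We get $Z\lesssim\varepsilon$, and then $V+X\lesssim\varepsilon$, uniformly in $T$. This bounds the first three terms in (11). The fourth follows by integrating
$$\frac d{dt}\int w^2v\cdot v_t\,dx=\|wv_t\|^2+O\big(\|wv_x\|^2+\|wv\|^2+|z|^4\big).$$

Since $|z|^4$ is integrable and has a bounded derivative, $z\to0$. The weighted energy
$$E_w=\int w^2\big(|v_t|^2+|v_x|^2+m_1^2v_1^2+m_2^2v_2^2\big)dx$$
is integrable in time, and (14) gives $|\dot E_w|\lesssim E_w+|z|^4$. Thus $E_w\to0$, which proves Theorem 2. ∎

## 5. Decay law for the shape mode amplitudes

### 5.1. Amplitude equations

In this section $\kappa$ is admissible and, for all orthogonal modes $n,n'$ of the sector,
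$$\omega_n-\omega_{n'}\notin\{\sqrt3,\,2\},\qquad\omega_n+\sqrt3\ne m_2.\tag{22}$$
Each excluded relation is algebraic in $\lambda$ and fails for large $\lambda$. Hence (22) removes only a *discrete* set of couplings, by which we mean finitely many in each bounded interval.

For a vector $y$ of complex amplitudes define
$$u^{(1)}(y)=\sum_j\operatorname{Re}(y_j)Y_j,\qquad u^{(2)}(y)=\sum_\Omega\mathcal G(\Omega)Q_\Omega(y).$$
Each $Q_{jl}$ is acted on by the Green function of its own channel. By (22), the frequencies $|\omega_j\pm\omega_l|$ avoid the bound states and the threshold of that channel. Substitute $y_l=b_le^{i\omega_lt}$, with $b$ constant, and put
$$\mathcal F_j(b)=-\frac i{\omega_j}\times\Big(\text{coefficient of }e^{i\omega_jt}\text{ in }\big\langle N_3(u^{(1)})+2Q(u^{(1)},u^{(2)}),Y_j\big\rangle\Big).\tag{23}$$
This is a homogeneous cubic polynomial in $b$ and $\bar b$.

**Theorem 3.** *Let $\tau_0>0$, and let $b(\tau)$ solve $b'=\mathcal F(b)$ with $|b(0)|\le1$. Suppose that $z(0)=\varepsilon b(0)$ and $\|(v,v_t)(0)\|_{H^1\times L^2}\le\varepsilon^2$. Then, for small $\varepsilon$,*
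$$z_j(t)=\varepsilon\,e^{i\omega_jt}\,b_j(\varepsilon^2t)+O(\varepsilon^2|\log\varepsilon|),\qquad0\le t\le\tau_0\varepsilon^{-2}.$$

Constants may now depend on $\tau_0$. The main point is to show that the emitted waves, which continue to interact far from the kink, do not act back on the modes at leading order.

### 5.2. Response of the radiation field

**Lemma.** *Under these assumptions, let $\Omega=\omega_j\pm\omega_l$ and $T\le\tau_0\varepsilon^{-2}$. If $|p|\lesssim\varepsilon$ and $\|\dot p-i\Omega p\|_{L^2(0,T)}\lesssim\varepsilon^2$, then*
$$\int_0^T\bar p\,\Big[\langle v,Q_{jl}\rangle-\langle Q(\xi),R(\Omega)Q_{jl}\rangle\Big]dt=O(\varepsilon^2|\log\varepsilon|).$$

*Proof.* Let $s=\nu-i\varepsilon^2$ and $\mathcal Lh(s)=\int_0^\infty e^{-ist}h\,dt$. Let $p_1=e^{\varepsilon^2t}p$ on $[0,T]$, extended by zero. Plancherel's theorem gives
$$\int_0^T\bar p\,h\,dt=\frac1{2\pi}\int\overline{\hat p_1(\nu)}\,\mathcal Lh(s)\,d\nu .$$
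We have $\|p_1\|_{L^2}\lesssim1$ and $|\hat p_1|\lesssim\varepsilon^{-1}$. By (21), $|\nu-\Omega||\hat p_1|$ is bounded by $O(\varepsilon)$ plus a function of $L^2$ norm $O(\varepsilon^2)$. Consequently
$$\big\|\min(1,|s-\Omega|)\,\hat p_1\big\|_{L^2}\lesssim\varepsilon,\qquad\int_{|\nu-\Omega|\le1}|\hat p_1|\,d\nu\lesssim\varepsilon|\log\varepsilon|,\tag{24}$$
where the last integral is split at $|\nu-\Omega|=\varepsilon^2$.

Using (12), write $v=v^0+v^{\rm a}+v^{\rm b}$. Here $v^{\rm a}$ carries the initial data and the source $PB$, while $v^{\rm b}$ has zero data and source $PN(v)$. We treat the three parts in turn.

The part $v^0$ is paired with the subtracted term. Their difference has transform $\langle\mathcal LQ(\xi),(R(s)-R(\Omega))Q_{jl}\rangle$. Between localized functions, $R(s)$ is bounded by (3) and is Lipschitz near $\Omega$, which is not a threshold. By (11) and (24), the contribution is $O(\varepsilon^2)$.

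By (4), (11) and (13), $\|wv^{\rm a}\|_T\lesssim\varepsilon^2$. So $v^{\rm a}$ also contributes $O(\varepsilon^2)$.

By subtraction, $wv^{\rm b}$ is $O(\varepsilon)$ in $L^2((0,\infty)\times\mathbb R)$. For a fixed small $\nu_0>0$, the frequencies $|\nu-\Omega|>\nu_0$ therefore contribute $O(\varepsilon^2)$. In view of (24), it remains to prove
$$\big|\langle\mathcal LN(v)(s),R(s)Q_{jl}\rangle\big|\lesssim\varepsilon\qquad\text{for }|\nu-\Omega|\le\nu_0.\tag{25}$$

Let $\alpha$ be the channel of $Q_{jl}$. If $|\Omega|<m_\alpha$, formula (2) gives $R(s)Q_{jl}=O(w^2)$, provided $\delta$ was chosen small enough. Then (25) follows from (11).

If $|\Omega|>m_\alpha$, formula (2) gives
$$R(s)Q_{jl}=c(s)e^{ikx}+O(w^2)\quad(x>0),\qquad |c(s)|\lesssim1,\qquad0<\operatorname{Im}k\lesssim\varepsilon^2 .$$
By parity it suffices to consider $x>0$. The cubic part of $N(v)$ contributes $O(\varepsilon^3\cdot\varepsilon^{-2})=O(\varepsilon)$. By (11) and the energy bound, each of the following changes costs $O(\varepsilon^2)$: discarding the $O(w^2)$ term, replacing $\phi_K$ by $1$, and cutting off the strips $x\le1$ and $t\le1$.

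Take a smooth step $\theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
$$g_\beta=\theta(t)\theta(x)\,e^{-(\varepsilon^2t+x\operatorname{Im}k)/2}\,v_\beta .$$
We are left with the integrals
$$\iint e^{-i\nu t+ix\operatorname{Re}k}\,g_\beta\,g_{\beta'}\,dx\,dt,\qquad(\alpha,\beta,\beta')\in\{(1,1,1),(1,2,2),(2,1,2)\}.\tag{26}$$
We have
$$\|g_\beta\|_{L^2(\mathbb R^2)}\lesssim1,\qquad\|(\partial_t^2-\partial_x^2+m_\beta^2)g_\beta\|_{L^2(\mathbb R^2)}\lesssim\varepsilon.\tag{27}$$
The first bound is the energy bound integrated against $e^{-\varepsilon^2t}$. For the second, use (14) and $|N(v)|\lesssim\varepsilon|v|$. The term $F_0$ and the derivatives of $\theta(x)$ are controlled by (11), the derivatives of $\theta(t)$ by the energy, and each derivative of the exponential gains a factor $\varepsilon^2$.

The three waves in (26) cannot all be on their mass shells, as in Shatah's normal form method [19]. To quantify this, let $\mathbf p,\mathbf p'$ be real two-momenta, with Minkowski squares, and set
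$$\Lambda(a,b,c)=a^2+b^2+c^2-2(ab+bc+ca).$$
Then
$$\Lambda\big((\mathbf p+\mathbf p')^2,\mathbf p^2,\mathbf p'^2\big)=4(p_0p_1'-p_1p_0')^2\ge0 .$$
In (26) the three masses are $2,m,m$ in some order, with $m\ge2$, and $\Lambda(4,m^2,m^2)=16(1-m^2)<0$. Also $(\mathbf p+\mathbf p')^2=\nu^2-(\operatorname{Re}k)^2=m_\alpha^2+O(\varepsilon^4)$. By continuity,
$$|\mathbf p^2-m_\beta^2|+|\mathbf p'^2-m_{\beta'}^2|\gtrsim1 .$$
Write (26) as a convolution in momentum space and insert this inequality. Cauchy–Schwarz and (27) bound it by $O(\varepsilon)$. This proves (25) and the lemma. ∎

### 5.3. Averaging

We can now prove Theorem 3. Put $\xi^{(2)}=(1-P)u^{(2)}$ and $\Psi=u^{(1)}+\xi^{(2)}$. Let $\partial_0$ denote differentiation along the linear flow $\dot y_j=i\omega_jy_j$, so that
$$(\partial_0^2+\mathcal H)\Psi=(1-P)Q(u^{(1)}).$$
By the inverse function theorem, the equations $(\xi,\xi_t)=(\Psi(y),\partial_0\Psi(y))$ define new coordinates $y=z+O(|z|^2)$.

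Write $\dot y_j=i\omega_jy_j+d_j$. Differentiating the defining equations and using (1) gives
$$D\Psi[d]=0,\qquad D(\partial_0\Psi)[d]=(1-P)\big(N(u)-Q(u^{(1)})\big).$$
Solving this finite-dimensional linear system, we get
$$d_j=-\frac i{\omega_j}\big\langle N_3(u^{(1)})+2Q(u^{(1)},\xi^{(2)}+v),Y_j\big\rangle+O\big(|y|^4+\|wv\|^2\big).$$
By (11), $\|d\|_{L^2(0,\infty)}\lesssim\varepsilon^2$, and the remainder has time integral $O(\varepsilon^2)$.

Let $\tilde y_j=e^{-i\omega_jt}y_j$, so that $\dot{\tilde y}_j=e^{-i\omega_jt}d_j$, and integrate over $[0,T]$. The radiation enters through
$$2\langle Q(u^{(1)},v),Y_j\rangle=\sum_l(y_l+\bar y_l)\langle v,Q_{jl}\rangle .$$
Apply the lemma with $p=e^{i\omega_jt}y_l$ and with $p=e^{i\omega_jt}\bar y_l$. Then replace $Q(\xi)$ by $Q(u^{(1)})$, which costs $O(\int|y|^4dt)=O(\varepsilon^2)$.

Every remaining term is a cubic monomial in $\tilde y$ and its conjugate, multiplied by some $e^{i\sigma t}$. If $\sigma\ne0$, integration by parts bounds its integral by
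$$O\big(\varepsilon^3+\varepsilon^2T^{1/2}\|d\|_{L^2}\big)=O(\varepsilon^3).$$
The terms with $\sigma=0$ are exactly those in (23). Hence
$$\tilde y(T)=\varepsilon b(0)+\int_0^T\mathcal F(\tilde y)\,dt+O(\varepsilon^2|\log\varepsilon|),\qquad T\le\tau_0\varepsilon^{-2}.$$
On a ball of radius $O(\varepsilon)$, the Lipschitz constant of $\mathcal F$ is $O(\varepsilon^2)$. Gronwall's inequality gives the theorem on any compact interval where $b$ exists. Since $\tilde y/\varepsilon$ is uniformly bounded, letting $\varepsilon\to0$ shows that $b$ is bounded too, so it exists for all $\tau\ge0$. ∎

### 5.4. A single orthogonal mode

Consider the initial conditions of [4],
$$u(0)=0,\qquad u_t(0)=a_0\omega_n(0,\eta_n),\qquad a_0>0.$$
They correspond to $\varepsilon=a_0\sqrt{C_n}$ and $b_n(0)=-i$, with all other amplitudes zero.

A single mode produces cubic terms of frequencies $\pm\omega_n$ and $\pm3\omega_n$ only. If no mode of the sector has frequency $3\omega_n$, the other $b_j$ therefore remain zero, and (23) reduces to
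$$b_n'=-\frac i{\omega_n}\Big[\tfrac38\langle N_3(Y_n),Y_n\rangle+\tfrac12\langle\mathcal G(0)Q_{nn},Q_{nn}\rangle+\tfrac14\langle\mathcal G(2\omega_n)Q_{nn},Q_{nn}\rangle\Big]|b_n|^2b_n .$$
The first two terms in the bracket are real. For real, localized, longitudinal $f_1,f_2$ and $\Omega>2$, Stone's formula gives
$$\operatorname{Im}\langle\mathcal G(\Omega)f_1,f_2\rangle=-\frac\pi{2\Omega}\langle f_1,e_\Omega\rangle\langle f_2,e_\Omega\rangle.\tag{28}$$
Thus $(|b_n|^2)'=-\gamma_n|b_n|^4$, and Theorem 3 yields the following.

**Corollary 1.** *Let $\kappa$ be admissible and satisfy (22), and suppose that no mode of the sector has frequency $3\omega_n$. Then the amplitude $a(t)=|z_n(t)|/\sqrt{C_n}$ obeys*
$$a(t)=\frac{a_0}{\sqrt{1+\gamma_nC_na_0^2\,t}}+O(a_0^2|\log a_0|),\qquad0\le t\le\tau_0a_0^{-2},\tag{29}$$
*for every fixed $\tau_0$, with $\gamma_n>0$ given by (6).*

For $n=0$, the hypotheses hold for **every** $6<\kappa<10$, that is, $3<\lambda<4$. The even modes are then $n=0,2$. The difference $\omega_2-\omega_0$ equals $2$ at $\lambda=3$ and is increasing. Also $\omega_2<3\omega_0$ and
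$$\omega_0+\sqrt3<\sqrt{10}<m_2<\sqrt{18}<\omega_2+\sqrt3 .$$

For $n\ge1$, the hypotheses hold outside a discrete set. Indeed, $\omega_{n'}^2=9\omega_n^2$ is an identity in $\lambda$ only if $n'=9n+4$ and $n'^2=9n^2+16$, which forces $(n,n')=(0,4)$.

### 5.5. The 1:3 resonance for $\kappa>10$

The identity $\omega_4=3\omega_0$ was noticed in [4], but it was not included in the decay law derived there. Let $\kappa>10$ and excite only the mode $n=0$, so that $|b_0(0)|=1$. Define real numbers $K_1,K_2$ by
$$K_1+iK_2=\tfrac18\langle N_3(Y_0),Y_4\rangle+\tfrac14\varrho,\qquad\varrho=\langle\mathcal G(2\omega_0)Q_{00},Q_{04}\rangle .$$
By (23), $\mathcal F_4$ contains the term $-i(K_1+iK_2)b_0^3/(3\omega_0)$. Hence $b_4=O(\tau)$, while $b_j=O(\tau^2)$ for $j\ne0,4$.

The only monomial of $\mathcal F_0$ that is linear in mode $4$ and quadratic in mode $0$ is $\bar b_0^2b_4$. Its coefficient is
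$$-\frac i{\omega_0}\Big[\tfrac38\langle N_3(Y_0),Y_4\rangle+\tfrac14\bar\varrho+\tfrac12\varrho\Big]=-\frac i{\omega_0}(3K_1+iK_2).$$
Expanding the solution at $\tau=0$, we obtain
$$|b_4|^2=\frac{K_1^2+K_2^2}{9\omega_0^2}\,\tau^2+O(\tau^3),\qquad|b_0|^2=\frac1{1+\gamma_0\tau}-\frac{3K_1^2-K_2^2}{3\omega_0^2}\,\tau^2+O(\tau^3).\tag{30}$$

We first show that $K_2\ne0$. From (9),
$$\eta_0\eta_4=S^{\lambda-2}\Big[1-\frac{2\lambda-3}{\lambda-3}S+\frac{(2\lambda-3)(2\lambda-1)}{4(\lambda-3)(\lambda-2)}S^2\Big].$$
At $q=2\sqrt{\lambda-3}$, formulas (5) and (8) give
$$\int\phi_K\eta_0\eta_4\operatorname{Im}\bar\eta_q\,dx=\frac{q(q^2+4)}4\,\frac{(2\lambda-5)\,\Phi_{\lambda-2}(q)}{\lambda(\lambda-1)(\lambda-2)(\lambda-3)}>0 .$$
By (28) and Theorem 1, $K_2\ne0$ for every $\kappa>10$.

Next we show that $3K_1^2-K_2^2$ vanishes at most on a discrete set. Put $\lambda=3+q^2/4$ and
$$\Xi(q)=(\lambda-2)(\lambda-3)\,C_0^{3/2}C_4^{1/2}\,(K_1+iK_2).$$
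The prefactor removes the normalizations and the denominators in $\eta_0\eta_4$. What remains consists of exponentially convergent integrals of $S^{\lambda-2}$, polynomials in $\lambda$ and $\phi_K$, and the longitudinal kernel (2) at $k=-q$.

Since $\mathcal W$ has no real zeros in that channel, $\Xi$ extends real-analytically to all $q\in\mathbb R$, with $\Xi(-q)=\overline{\Xi(q)}$. Its real part is even, and its imaginary part is odd and not identically zero. Therefore neither of the functions $\sqrt3\operatorname{Re}\Xi\pm\operatorname{Im}\Xi$ vanishes identically, and their zeros are discrete.

Combining (30) with Theorem 3 at a fixed small $\tau>0$ gives the following.

**Corollary 2.** *Let $\kappa>10$ be admissible for the even sector and satisfy (22), and let only the lowest orthogonal mode be excited, with small amplitude $a_0$. Then the mode $n=4$ reaches an amplitude of order $a_0$ at a time of order $a_0^{-2}$. Outside a further discrete set of couplings, $a(t)$ differs at that time from the single-mode law (29) by at least a constant times $a_0$.*

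## 6. Concluding remarks

Every orthogonal shape mode whose second harmonic lies in the continuum radiates at the nonzero rate (6). This is enough to prove that small wobblers in either symmetry sector relax locally to the static kink, for all admissible couplings and any number of modes.

The decay law proposed in [4] for the lowest orthogonal mode is exact at leading order for $6<\kappa<10$, with the constant (7). The same form holds for every higher orthogonal mode outside a discrete set of couplings. For the lowest mode and $\kappa>10$, it must be replaced by the coupled system $b'=\mathcal F(b)$.

Several cases are not covered. Without the parity assumption one meets the translational mode and the even threshold resonance of the $\phi^4$ kink. In the even sector with $3<\kappa\le6$, the second harmonic of the lowest mode is not above threshold. The remaining inadmissible couplings have either a threshold resonance or, at $\kappa=15$ in the even sector, the degeneracy $\omega_0=\omega_*$. Finally, Theorem 2 holds for all time, whereas the amplitude equations have been justified only up to an arbitrary fixed multiple of the damping time $\varepsilon^{-2}$.

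## References

[1] N.S. Manton and H. Merabet, *$\phi^4$ kinks: gradient flow and dynamics*, Nonlinearity **10**, 3 (1997).

[2] I.V. Barashenkov and O.F. Oxtoby, *Wobbling kinks in $\phi^4$ theory*, Phys. Rev. E **80**, 026608 (2009).

[3] A. Soffer and M.I. Weinstein, *Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations*, Invent. Math. **136**, 9 (1999).

[4] A. Alonso-Izquierdo, D. Miguélez-Caballero and L.M. Nieto, *Wobbling kinks and shape mode interactions in a coupled two-component $\phi^4$ theory*, arXiv:2310.15738 (2023).

[5] A. Alonso-Izquierdo, D. Miguélez-Caballero, L.M. Nieto and J. Queiroga-Nunes, *Wobbling kinks in a two-component scalar field theory: Interaction between shape modes*, Physica D **443**, 133590 (2023).

[6] M. Kowalczyk, Y. Martel and C. Muñoz, *Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space*, J. Amer. Math. Soc. **30**, 769 (2017).

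[7] J.-M. Delort and N. Masmoudi, *Long-Time Dispersive Estimates for Perturbations of a Kink Solution of One-Dimensional Cubic Wave Equations* (EMS Press, 2022).

[8] M. Kowalczyk and Y. Martel, *Kink dynamics under odd perturbations for (1+1)-scalar field models with one internal mode*, arXiv:2203.04143 (2022).

[9] S. Cuccagna and M. Maeda, *Asymptotic stability of kink with internal modes under odd perturbation*, arXiv:2203.13468 (2022).

[10] G. Chen, Y. Li and Z. Yang, *Asymptotic stability of moving kinks with an internal mode*, arXiv:2611.13279 (2026).

[11] M. Kowalczyk, Y. Martel and C. Muñoz, *Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes*, J. Eur. Math. Soc. **24**, 2133 (2022).

[12] S. Cuccagna and M. Maeda, *The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$*, J. Funct. Anal. **288** (2025).

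[13] S. Flügge, *Practical Quantum Mechanics* (Springer, 1971).

[14] P. Deift and E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. **32**, 121 (1979).

[15] K. Chadan and P.C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, 2nd ed. (Springer, 1989).

[16] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. **162**, 258 (1966).

[17] F.W.J. Olver, D.W. Lozier, R.F. Boisvert and C.W. Clark, *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), §§15.8 and 16.12.

[18] R. Koekoek, P.A. Lesky and R.F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues* (Springer, 2010).

[19] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. **38**, 685 (1985).
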